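\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\D}{\hat{\mathcal D}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}

\title{Celestial Color Kinematics for Mass and Spin\\ at All Multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guevara found a $w_{1+\infty}$ color structure in the three- and four-point amplitudes of a minimally coupled massive particle with positive-helicity gravitons, and conjectured that it persists at any multiplicity. We prove this conjecture for every mass and spin. The proof rests on a closed formula: the celestial correlator is a sum over graviton orderings of a $w_{1+\infty}$ color factor times a single $\dlog$ form. We also prove a converse. For a finite massive spectrum the Jacobi identity forces minimal coupling and excludes the $R^3$ interaction. Finally, we compute the massive deformation of the algebra exactly. Its first-order term cancels, and the remainder is a contour integral of the Compton amplitude. Removing the poles of the generators gives an undeformed action of the wedge algebra for any spin.
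\end{abstract}

\section{Introduction}

Collinear limits of positive-helicity gravitons generate the loop algebra of the wedge of $w_{1+\infty}$ \cite{GHPS}. In momentum space this is the kinematic algebra of the self-dual sector \cite{MO}, and it can be treated as a color symmetry of a celestial CFT \cite{GI}. Its Jacobi identity then becomes the kinematic Jacobi identity of color-kinematics duality \cite{BCJ}.

Guevara \cite{GII} extended this picture to matter of any mass and spin that is minimally coupled in the sense of \cite{AHH}. He integrated the correlator of two matter fields and one or two gravitons over the celestial positions, and found that the residues are color factors obeying a Jacobi identity. He conjectured that, for any number of gravitons, such an integral returns the color factor of a factorization channel, and that these factors obey the kinematic Jacobi identities. He also found that the on-shell generators satisfy $w_{1+\infty}$ up to terms proportional to a Casimir $c$, which were left undetermined.

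Here we settle both questions and show that the assumption of minimal coupling is necessary. All statements are at tree level.
\begin{enumerate}
\item For $n$ gravitons the correlator is the differential form
\begin{equation}
\Omega_n=\sum_{\sigma\in S_n}\sgn(\sigma)\,C(\sigma)\bigwedge_{k=1}^{n-1}
\dlog\frac{(p+k_{\sigma(1)}+\dots+k_{\sigma(k)})^2-m^2}{z_{\sigma(k+1)}-z_{\sigma(k)}}\,,
\end{equation}
where $C(\sigma)$ is a matrix element of a product of $w_{1+\infty}$ generators. Every maximal residue of $\Omega_n$ is a BCJ numerator, which proves the conjecture (Theorems \ref{thm:form} and \ref{thm:res}).
\item The deformation has a closed form to all orders in $c$ and starts at order $c^2$. The deformed generators do not span a Lie algebra, but their polynomial parts represent $w_{1+\infty}$ exactly (Theorems \ref{thm:def} and \ref{thm:wedge}).
\item Among all cubic couplings of a finite massive spectrum allowed by the equivalence principle, only the minimal one satisfies the Jacobi identity (Theorem \ref{thm:conv}).
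\end{enumerate}

Several ingredients are known. All-multiplicity gluon amplitudes with a massive scalar pair were found in \cite{FK}, and low-point graviton amplitudes in \cite{BDPR}. Ochirov and Skvortsov \cite{OS} showed that spin factors out of the all-plus amplitudes, and wrote the gravitational ones as bilinears in gauge amplitudes. Self-dual currents, including those with two off-shell legs, are reviewed in \cite{Miller}. The link between Jacobi identities and logarithmic forms without a pole at infinity is due to \cite{ABHY}; see also \cite{FM}, and \cite{Mizera} for a worldsheet version. Our contribution to the first item is to show that the massive correlator is such a form in the celestial positions, with one $\dlog$ product per ordering.

For the second item, the closest work besides \cite{GII} is the Lorentzian construction of Himwich and Pate \cite{HP} for massive scalars. For the third, it is the classification of associative massless couplings in \cite{Mago,Ren}.

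Section \ref{sec:kin} fixes the kinematics and the dictionary. Section \ref{sec:color} proves the conjecture, section \ref{sec:off} computes the deformation, and section \ref{sec:conv} proves the converse. We close with open directions.

\section{Kinematics: Massive Spinors and Color Generators}\label{sec:kin}

We use the frame of \cite{GII}, up to sign conventions. Fix an undotted basis $|\pm\rangle$. The matter momentum and the gravitons $i\in N=\{1,\dots,n\}$ are described by
\begin{equation}\label{eq:frame}
p=|+\rangle[\lambda|+|-\rangle[\mu|\,,\qquad
k_i=\big(|+\rangle+z_i|-\rangle\big)[\eta_i|\,,\qquad \epsilon_i=|-\rangle[\eta_i|\,,
\end{equation}
with $p^2=[\lambda\mu]=m^2\neq0$. We write $[ij]=[\eta_i\eta_j]$, $[\lambda i]=[\lambda\eta_i]$ and $z_{ji}=z_j-z_i$. For $I\subseteq N$ set
\begin{equation}
\eta_I=\sum_{i\in I}\eta_i\,,\qquad \lambda_I=\lambda+\eta_I\,,\qquad \mu_I=\mu+\sum_{i\in I}z_i\eta_i\,.
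\end{equation}
The inverse matter and graviton propagators are
\begin{equation}
D_I=[\lambda_I\mu_I]-m^2\,,\qquad s_I=\sum_{i<j\in I}[ij]\,z_{ji}\,.
\end{equation}
Both are affine in the positions, and
\begin{equation}\label{eq:dD}
dD_I=\sum_{i\in I}[\lambda_I\eta_i]\,dz_i\,.
\end{equation}
They are invariant under the celestial translation $z_i\to z_i+\tau$, $\mu\to\mu+\tau\lambda$. On functions of $p$ this translation is generated by $L=\lambda\cdot\partial_\mu$.

For one graviton $D=[\lambda\eta](z-Z_\eta)$, with $Z_\eta=[\mu\eta]/[\lambda\eta]$. Suppose graviton 1 is absorbed on shell, at $z_1=Z_{\eta_1}$. The spinor $\mu-z_1\lambda$ is parallel to $\eta_1$ and has bracket $m^2$ with $\lambda$. Hence it equals $m^2\eta_1/[\lambda1]$, and it is unchanged by the absorption. Contracting with $\eta_2$ shows that graviton 2 is next absorbed on shell at
\begin{equation}\label{eq:step}
z_2=z_1+\frac{m^2[12]}{[\lambda1]\,[\lambda+\eta_1,\eta_2]}\,.
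\end{equation}

The color generators act on functions of $\lambda$ alone:
\begin{equation}\label{eq:t}
(t_\eta\psi)(\lambda)=[\lambda\eta]\,\psi(\lambda+\eta)\,,\qquad
[t_{\eta_1},t_{\eta_2}]=[12]\,t_{\eta_1+\eta_2}\,.
\end{equation}
The commutator, which is $w_{1+\infty}$ in a plane-wave basis, amounts to $C_s-C_u=C_t$ for
\begin{equation}\label{eq:stu}
C_s=[\lambda1][\lambda+\eta_1,\eta_2]\,,\quad C_u=[\lambda2][\lambda+\eta_2,\eta_1]\,,\quad C_t=[12][\lambda,\eta_1+\eta_2]\,.
\end{equation}

\subsection{Minimally coupled amplitudes}

The tree amplitude describes matter propagating in the self-dual metric built from the $n$ gravitons. This metric is given by a potential $\Theta$ obeying the second heavenly equation, and its scalar wave operator is the linearization of that equation (see \cite{MO,Miller}). The terms linear in each graviton therefore obey
\begin{align}
s_J\Theta_J&=\sum_{\{A,B\}:\,A\sqcup B=J}[\eta_A\eta_B]^2\,\Theta_A\Theta_B\,,&\Theta_{\{i\}}&=1\,,\label{eq:heav}\\
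D_I\phi_I&=\sum_{\emptyset\neq J\subseteq I}[\lambda_{I\setminus J}\,\eta_J]^2\,\Theta_J\,\phi_{I\setminus J}\,,&\phi_\emptyset&=1\,.\label{eq:KG}
\end{align}
The scalar amplitude is $M_n=D_N\phi_N$ evaluated at $D_N=0$. In particular $M_1=[\lambda\eta]^2$.

For spin $S$ we use the chiral field of \cite{OS}, which has $2S$ undotted indices and realizes minimal coupling. The undotted spin connection vanishes in a self-dual background, so each component obeys \eqref{eq:KG}. The amplitude is thus $(\langle\mathbf{p}\,\mathbf{p}'\rangle/m)^{2S}M_n$. In the frame \eqref{eq:frame} the prefactor is a constant pairing of the $2S+1$ components, the same for all diagrams. It agrees with the exponential spin factor of \cite{GII}, because that exponential carries the polarizations built from $(\lambda,\mu)$ into those built from $(\lambda+\eta,\mu+Z_\eta\eta)$. We suppress it until section \ref{sec:conv}.

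\subsection{Dictionary}

The correlator of \cite{GII} is
\begin{equation}
\langle G^{\eta_1}(z_1)\cdots G^{\eta_n}(z_n)\,O^{\lambda,\mu}O^{\lambda',\mu'}\rangle
=M_n\,\delta^2(\lambda_N+\lambda')\,\delta^2(\mu_N+\mu')\,.
\end{equation}
The first delta function is color conservation and will be left implicit. The position $Z'$ of the second matter field parametrizes the line $\mu'\to\mu'+Z'\lambda'$. Integrating over it turns the second delta function into $\delta(D_N)$, which is read as a pole, as in \cite{GII}. What remains is the $(n-1)$-form
\begin{equation}
\Omega_n=M_n\,\frac{d^nz}{dD_N}\qquad\text{on}\qquad \mathcal H=\{D_N=0\}\,,
\end{equation}
where $(d^nz/dD_N)\wedge dD_N=d^nz$. The integrals in the conjecture are its \emph{maximal residues}, obtained by taking $n-1$ residues in succession.

The differences $z_{ji}$ serve as coordinates on $\mathcal H$. By translation invariance, $\Omega_n$ written in them depends on $p$ only through $\lambda$ and $m^2$. We take $\lambda$ and the $\eta_i$ generic. Then $[\lambda_I\eta_J]$ and $[\eta_I\eta_J]$ are nonzero for disjoint sets, and different channels $z_{ji}=0$, $D_I=0$ are different hyperplanes of $\mathcal H$.\footnote{Distinctness is an open condition. Use $y_i=D_{\{i\}}$ as coordinates. For small $\eta$'s, $D_I\to\sum_{i\in I}y_i$, whereas $z_{ji}=m^2[ij]/([\lambda i][\lambda j])\neq0$ at $y=0$. This separates all pairs except $D_I$ and $D_{N\setminus I}$. For those, put the gravitons of $I$ at one position and the rest at another, with $D_I=D_N=0$. There $D_{N\setminus I}=-s_N$, which is nonzero by \eqref{eq:step}.}

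\section{Color-Kinematics at All Multiplicity}\label{sec:color}

The idea is to use \eqref{eq:t} to turn one copy of the gravitational vertex into a color matrix. The other copy will then appear as the Jacobian of a $\dlog$ form.

\subsection{The $n$-graviton correlator}

For an ordering $w=(w_1,\dots,w_k)$ of a set $J$, let
\begin{equation}
P(w)=\prod_{l=1}^{k-1}\frac1{z_{w_{l+1}w_l}}\,,\qquad t_w=t_{\eta_{w_1}}\cdots t_{\eta_{w_k}}\,.
\end{equation}
The following is the familiar self-dual Yang-Mills current \cite{Miller}, with gauge algebra \eqref{eq:t}.

\begin{lemma}
$\Theta_J\,t_{\eta_J}=\sum_wP(w)\,t_w$, summed over the orderings of $J$.
\end{lemma}

\begin{proof}
By \eqref{eq:t} and \eqref{eq:heav}, the operators $X_J=\Theta_Jt_{\eta_J}$ obey
\[
s_JX_J=\sum_{(A,B)}[\eta_A\eta_B]\,X_AX_B\,,
\]
where the sum is now over ordered pairs. Cutting a word $w$ after its $l$-th letter multiplies $P(w)$ by $z_{w_{l+1}w_l}$, and
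\[
\sum_l[\eta_{w_1}+\dots+\eta_{w_l},\,\eta_{w_{l+1}}+\dots+\eta_{w_k}]\,z_{w_{l+1}w_l}
=\sum_{i<j}[w_iw_j]\,z_{w_jw_i}=s_J\,.
\]
So $\sum_wP(w)t_w$ obeys the same recursion. The two sides agree for $|J|=1$, and the claim follows by induction.
\end{proof}

For $\sigma\in S_n$ let $\lambda^\sigma_k$ and $D^\sigma_k$ denote $\lambda_I$ and $D_I$ for $I=\{\sigma(1),\dots,\sigma(k)\}$. Define
\begin{equation}
x^\sigma_k=z_{\sigma(k+1)}-z_{\sigma(k)}\,,\qquad
C(\sigma)=(t_\sigma1)(\lambda)=\prod_{k=1}^n[\lambda^\sigma_{k-1}\eta_{\sigma(k)}]\,.
\end{equation}

\begin{theorem}\label{thm:form}
For every $n\geq1$,
\begin{equation}\label{eq:main}
\Omega_n=\sum_{\sigma\in S_n}\sgn(\sigma)\,C(\sigma)\bigwedge_{k=1}^{n-1}\dlog\frac{D^\sigma_k}{x^\sigma_k}\,.
\end{equation}
Equivalently, with $K^\sigma_{kl}=K^\sigma_{lk}=[\lambda\lambda^\sigma_k][\lambda^\sigma_l\lambda_N]/[\lambda\lambda_N]$ for $k\leq l$,
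\begin{equation}\label{eq:det}
M_n=[\lambda\lambda_N]\sum_{\sigma\in S_n}C(\sigma)\,
\det_{1\leq k,l\leq n-1}\left(\frac{\delta_{kl}}{x^\sigma_k}+\frac{K^\sigma_{kl}}{D^\sigma_k}\right).
\end{equation}
\end{theorem}

\begin{proof}
Iterating \eqref{eq:KG} gives a sum over ordered partitions $N=J_1\sqcup\dots\sqcup J_r$. With $I_a=J_1\cup\dots\cup J_a$ and $I_0=\emptyset$,
\begin{equation}\label{eq:blocks}
\phi_N=\sum_{(J_1,\dots,J_r)}\ \prod_{a=1}^r\frac{[\lambda_{I_{a-1}}\eta_{J_a}]^2\,\Theta_{J_a}}{D_{I_a}}\,.
\end{equation}
We compare this with the $n$-forms
\[
\omega_\sigma=\bigwedge_{k=1}^{n-1}\big(\dlog D^\sigma_k-\dlog x^\sigma_k\big)\wedge\dlog D_N\,.
\]
Take $\sigma$ to be the identity and expand the product. A term is specified by the values of $k$ at which $\dlog D_k$ is chosen. These cut $(1,\dots,n)$ into consecutive blocks, and the block $J_a=(i,\dots,j)$ contributes
\[
\bigwedge_{k=i}^{j-1}\frac{dz_k-dz_{k+1}}{z_{k+1}-z_k}\wedge\frac{dD_{I_a}}{D_{I_a}}\,.
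\]
The earlier blocks already contain $dz_1\wedge\dots\wedge dz_{i-1}$, and the differences identify $dz_i,\dots,dz_j$. By \eqref{eq:dD} we may therefore replace $dD_{I_a}$ by $[\lambda_{I_a}\eta_{J_a}]dz_j=[\lambda_{I_{a-1}}\eta_{J_a}]dz_j$. The block becomes
\[
P(i,\dots,j)\,\frac{[\lambda_{I_{a-1}}\eta_{J_a}]}{D_{I_a}}\;dz_i\wedge\dots\wedge dz_j\,.
\]
For general $\sigma$ the same holds after relabelling, and restoring the order of the $dz$'s gives $\sgn(\sigma)$.

Now multiply by $\sgn(\sigma)C(\sigma)$ and sum over $\sigma$ at fixed sets $J_1,\dots,J_r$. The factor $C(\sigma)$ is the product of $(t_w1)(\lambda_{I_{a-1}})$ over the blocks $w$. By the Lemma, the sum over the orderings of one block is
\[
\sum_wP(w)\,(t_w1)(\lambda_{I_{a-1}})=\Theta_{J_a}[\lambda_{I_{a-1}}\eta_{J_a}]\,.
\]
This reproduces \eqref{eq:blocks}, so $\phi_N\,d^nz=\sum_\sigma\sgn(\sigma)C(\sigma)\,\omega_\sigma$. The residue at $D_N=0$ is \eqref{eq:main}.

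To obtain \eqref{eq:det}, use the $x_k$ as coordinates on $\mathcal H$, dropping the label $\sigma$. Increase $x_l$ by one by shifting the positions after the $l$-th. Staying on $\mathcal H$ requires a further common shift of all $z_i$ by $\tau=-[\lambda_l\lambda_N]/[\lambda\lambda_N]$. By \eqref{eq:dD}, $D_k$ changes by $\tau[\lambda\lambda_k]$ for $k\leq l$, and by $\tau[\lambda\lambda_k]+[\lambda_l\lambda_k]$ for $k>l$. With the Schouten identity, both cases read $\partial D_k/\partial x_l=-K_{kl}$. Finally, $dx_1\wedge\dots\wedge dx_{n-1}\wedge dD_N=(-1)^{n-1}\sgn(\sigma)[\lambda\lambda_N]\,d^nz$.
\end{proof}

The same proof works with color matrices in place of the $t_\eta$. Each $\dlog$ product is therefore a color-ordered amplitude of \cite{FK}, and \eqref{eq:main} is the double copy in the half-ladder basis of \cite{DDM}.

For $n=2$ put $w=z_{21}$. By \eqref{eq:step}, the matter poles lie at $w_s=m^2[12]/C_s$ and $w_u=m^2[12]/C_u$. Then
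\begin{align}
\Omega_2&=C_s\,\dlog\frac{w-w_s}{w}-C_u\,\dlog\frac{w-w_u}{w}\nonumber\\
&=-\frac{m^4[12]^2\,C_t}{C_sC_u}\,\frac{dw}{w(w-w_s)(w-w_u)}\,.\label{eq:compton}
\end{align}
This corresponds to $M_2=m^4[12]^3/(z_{12}D_{\{1\}}D_{\{2\}})$, the known same-helicity Compton amplitude \cite{BDPR,AHH}.

\subsection{Maximal residues and Jacobi identities}

A cubic graph $\Gamma$ is a sequence of binary trees $T_1,\dots,T_r$ attached in that order to the matter line. Their sets of leaves $J_1,\dots,J_r$ partition $N$. Choose an order $(A,B)$ for the two branches at each graviton vertex, and let $t_T$ be the corresponding nested commutator. The color factor of $\Gamma$ is
\begin{equation}\label{eq:CG}
C_\Gamma=(t_{T_1}\cdots t_{T_r}1)(\lambda)=\prod_{(A,B)}[\eta_A\eta_B]\ \prod_{a=1}^r[\lambda_{I_{a-1}}\eta_{J_a}]\,.
\end{equation}

\begin{theorem}\label{thm:res}
Let $n\geq2$. For any spin and any $m\neq0$:
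\begin{enumerate}
\item[(i)] On the projective closure of $\mathcal H$, the form $\Omega_n$ has only simple poles, at $z_{ji}=0$ and $D_I=0$, and none at infinity. Its residues are
\begin{equation}\label{eq:fact}
\Res_{z_{ji}=0}\Omega_n=\pm[ij]\,\Omega_{n-1}\,,\qquad
\Res_{D_I=0}\Omega_n=\pm\,\Omega_I\wedge\Omega_{N\setminus I}\,.
\end{equation}
Here $\Omega_{n-1}$ has $\eta_i,\eta_j$ replaced by $\eta_i+\eta_j$, and $\Omega_{N\setminus I}$ has $\lambda$ replaced by $\lambda_I$. These properties determine $\Omega_n$.
\item[(ii)] Every maximal residue, taken in any order, is $\pm C_\Gamma$ for some cubic graph $\Gamma$. Every $\Gamma$ occurs.
\item[(iii)] The $C_\Gamma$ obey all Jacobi identities, and they are BCJ numerators:
\begin{equation}\label{eq:BCJ}
M_n=\sum_\Gamma\frac{C_\Gamma^2}{\prod_{e}P_e}\,,
\end{equation}
where $P_e$ is the inverse propagator $s_J$ or $D_I$ of the internal edge $e$.
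\end{enumerate}
\end{theorem}

\begin{proof}
(i) Each $D_k^\sigma/x_k^\sigma$ is a ratio of two linear forms in homogeneous coordinates. Hence \eqref{eq:main} has only the stated poles.

In the Lemma, the pole $z_{ji}=0$ comes from words in which $i$ and $j$ are adjacent. The two orders have opposite residues and combine into the commutator \eqref{eq:t}. Then \eqref{eq:blocks} gives
\begin{equation}\label{eq:ope1}
\phi_N\sim\frac{[ij]}{z_j-z_i}\,\phi_N\big|_{i,j\ \mathrm{merged}}\,.
\end{equation}
The pole $D_I=0$ comes from the partitions in which $I$ is one of the $I_a$. These terms factorize:
\begin{equation}\label{eq:ope2}
\phi_N\sim\frac{M_I}{D_I}\;\phi_{N\setminus I}\big|_{(\lambda,\mu)\to(\lambda_I,\mu_I)}\,.
\end{equation}
Since $D_I$ involves only the positions in $I$, the measure factorizes as well, and \eqref{eq:fact} follows. Two forms with the properties in (i) differ by a holomorphic top form on projective space, which vanishes.

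(ii) The factors $\Omega_I$ and $\Omega_{N\setminus I}$ depend on separate variables, namely the differences of positions within $I$ and within $N\setminus I$. The next residue is therefore a residue of one of them. We now use induction on $n$, starting from $\Omega_1=[\lambda\eta]$. A collinear residue adds a graviton vertex with its factor $[ij]$. A matter residue joins two graphs along the matter line and multiplies their color factors. Both operations preserve the form \eqref{eq:CG}.

To obtain a given $\Gamma$, first merge the gravitons along each tree, then cut the matter line from left to right. This also fixes the sign. Integrate $\phi_N$ one variable at a time: $z_B$ around $z_A$ at each vertex $(A,B)$, and then each remaining position around its matter pole. By \eqref{eq:ope1} and \eqref{eq:ope2}, the result is $+C_\Gamma$.

(iii) Three graphs related by a Jacobi move differ only in a factor
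\[
[[t_A,t_B],t_C]+\text{cyclic}\qquad\text{or}\qquad t_At_B-t_Bt_A-[t_A,t_B]
\]
inside \eqref{eq:CG}. Both expressions vanish. Equation \eqref{eq:BCJ} follows by iterating \eqref{eq:heav} in \eqref{eq:blocks}.
\end{proof}

Parts (ii) and (iii) are the conjecture of \cite{GII}. Part (i) adds that the celestial OPE data determine the whole amplitude.

The maximal residues are also independent of the choice of minimally coupled EFT. In a covariant gauge, a diagram containing an additional contact vertex has a numerator polynomial in the $z_i$ and at most $n-2$ propagators. Each residue removes at least one distinct linear denominator, so such a diagram has no maximal residue at finite $z$.

\section{The Massive Deformation to All Orders}\label{sec:off}

The generators $t_\eta$ ignore the position of the matter field. The full residue of the graviton-matter OPE also moves that position. On wavefunctions on the mass shell it is the operator of \cite{GII},
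\begin{equation}
G_\eta=[\lambda\eta]\,e^{\D_\eta}\,,\qquad \D_\eta=\frac{J(\eta)}{[\lambda\eta]}\,,\qquad
J(\eta)=[\lambda\eta]\,\eta\cdot\partial_\lambda+[\mu\eta]\,\eta\cdot\partial_\mu\,.
\end{equation}
Here $J(\eta)$ is the dotted Lorentz generator, acting on each spin component separately. Since $Z_\eta$ is constant along its flow,
\begin{equation}
(e^{\D_\eta}\psi)(\lambda,\mu)=\psi(\lambda+\eta,\mu+Z_\eta\eta)\,.
\end{equation}
The Casimir of \cite{GII} is $c=m^2L$. It commutes with $\lambda$ and $J$.

\subsection{Exact commutator}

\begin{theorem}\label{thm:def}
Let $\Lambda=[12]^2/[\lambda,\eta_1+\eta_2]$. Then
\begin{equation}\label{eq:cocycle}
e^{\D_{\eta_1}}e^{\D_{\eta_2}}=\exp\left(-\frac{c\,\Lambda}{C_s}\right)e^{\D_{\eta_1+\eta_2}}\,,
\end{equation}
and consequently
\begin{equation}\label{eq:comm}
[G_{\eta_1},G_{\eta_2}]-[12]\,G_{\eta_1+\eta_2}
=\sum_{k\geq2}\frac{(-c\Lambda)^k}{k!}\left(C_s^{1-k}-C_u^{1-k}\right)e^{\D_{\eta_1+\eta_2}}\,.
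\end{equation}
The span of the $G_\eta$ is not closed under commutators, even if the coefficients may depend on $c$.
\end{theorem}

\begin{proof}
The left side of \eqref{eq:cocycle} evaluates $\psi$ at $\mu+z_1\eta_1+z_2\eta_2$, with $z_1=Z_{\eta_1}$ and $z_2$ given by \eqref{eq:step}. The operator $e^{\D_{\eta_1+\eta_2}}$ evaluates it at $\mu+Z_{\eta_1+\eta_2}(\eta_1+\eta_2)$. Both points are on shell with the same $\lambda+\eta_1+\eta_2$, so they differ by $h\,(\lambda+\eta_1+\eta_2)$ for some $h$. Contracting with $\eta_1+\eta_2$ gives
\[
h\,[\lambda,\eta_1+\eta_2]=[12](z_1-z_2)=-\frac{m^2[12]^2}{C_s}\,.
\]
This shift is $e^{hL}$, which proves \eqref{eq:cocycle}. It follows that
\[
[G_{\eta_1},G_{\eta_2}]=\left(C_s\,e^{-c\Lambda/C_s}-C_u\,e^{-c\Lambda/C_u}\right)e^{\D_{\eta_1+\eta_2}}\,.
\]
The term of order $c^0$ is $[12]G_{\eta_1+\eta_2}$, and the terms of order $c$ cancel. This gives \eqref{eq:comm}.

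The commutator shifts $\lambda$ by $\eta_1+\eta_2$, so it could lie in the span only as a multiple of $G_{\eta_1+\eta_2}$. The required multiple is
\[
[12]-\frac{c^2\,[12]^5}{2\,[\lambda,\eta_1+\eta_2]^2\,C_sC_u}+\mathcal O(c^3)\,,
\]
which depends on $\lambda$.
\end{proof}

Iterating \eqref{eq:cocycle} gives every product. With $\eta_{<k}=\eta_1+\dots+\eta_{k-1}$ and $\eta_{\leq k}=\eta_{<k}+\eta_k$,
\begin{equation}
G_{\eta_1}\cdots G_{\eta_n}=C(1,\dots,n)\,
\exp\left(-c\sum_{k=2}^n\frac{[\eta_{<k}\eta_k]^2}{[\lambda\eta_{<k}][\lambda\eta_{\leq k}][\lambda+\eta_{<k},\eta_k]}\right)e^{\D_{\eta_N}}\,.
\end{equation}

The defect in \eqref{eq:comm} has a simple meaning. For any function $f$ holomorphic near the three poles, \eqref{eq:compton} gives
\begin{equation}\label{eq:defect}
C_sf(w_s)-C_uf(w_u)-C_tf(0)=\sum\Res\,f\,\Omega_2=-\frac{m^4[12]^2C_t}{C_sC_u}\,f[0,w_s,w_u]\,,
\end{equation}
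where $f[\cdot,\cdot,\cdot]$ is the second divided difference. For $f=\psi(\lambda_N,\mu_N)$, the left side is \eqref{eq:comm} applied to $\psi$. The deformation is therefore the Compton amplitude integrated against the wavefunction.

Taking $f=z_1^jz_2^k\,\psi$ gives the exact commutators of the loop modes as well. The Jacobi identity of section \ref{sec:color} is the case $f=1$. It continues to hold for affine $f$, and fails for quadratic $f$.

\subsection{An undeformed action of the wedge algebra}

Beyond second order, the expansion of $G_\eta$ in $\eta$ has poles at $[\lambda\eta]=0$. They can be removed covariantly. Define
\begin{equation}
Y_\eta=\eta\cdot\partial_\lambda-\frac{[\eta\mu]}{m^2}\,\mu\cdot\partial_\mu\,,\qquad
\Sigma(\eta)=-\frac{[\mu\eta]^2}{m^2}\,L\,.
\end{equation}
Both are tangent to the mass shell. The identity $m^2\eta=[\lambda\eta]\mu-[\mu\eta]\lambda$ gives $J(\eta)=[\lambda\eta]Y_\eta+\Sigma(\eta)$.

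Use $\lambda$ and the direction of $\mu$ as coordinates on the mass shell. Then $Y_\eta$ translates $\lambda$ at fixed direction, while $\Sigma(\eta)$ is the M\"obius generator on the direction at fixed $\lambda$. In particular $\Sigma$ commutes with $Y$ and $\lambda$, and
\begin{equation}\label{eq:sl2}
[\Sigma(\eta_1),\Sigma(\eta_2)]=[12]\big(\Sigma(\eta_1+\eta_2)-\Sigma(\eta_1)-\Sigma(\eta_2)\big)\,.
\end{equation}
Thus $G_\eta=[\lambda\eta]\,e^{\Sigma(\eta)/[\lambda\eta]}\,e^{Y_\eta}$. Dropping the terms with poles leaves
\begin{equation}
H_\eta=\big([\lambda\eta]+\Sigma(\eta)\big)\,e^{Y_\eta}=[\lambda\eta]+J(\eta)+\mathcal O(\eta^3)\,.
\end{equation}
This has the form of a Shen--Larsson tensor module \cite{SL}, with the direction of $\mu$ carrying the internal $sl(2)$ representation.

\begin{theorem}\label{thm:wedge}
For any spin and any $m\neq0$,
\[
[H_{\eta_1},H_{\eta_2}]=[12]\,H_{\eta_1+\eta_2}\,.
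\]
The Taylor coefficients of $H_\eta$ are differential operators with polynomial coefficients, and they represent the wedge algebra. No representation by differential operators whose first two generators are $[\lambda\eta]$ and $J(\eta)$ commutes with celestial translations.
\end{theorem}

\begin{proof}
Write $\Sigma_i=\Sigma(\eta_i)$. Then
\[
H_{\eta_1}H_{\eta_2}=\big([\lambda1]+\Sigma_1\big)\big([\lambda2]+[12]+\Sigma_2\big)e^{Y_{\eta_1+\eta_2}}\,.
\]
After antisymmetrizing, the prefactor is $[12]\big([\lambda,\eta_1+\eta_2]+\Sigma_1+\Sigma_2\big)+[\Sigma_1,\Sigma_2]$. Equation \eqref{eq:sl2} gives the stated commutator. The coefficients of $Y_\eta$ and $\Sigma(\eta)$ are polynomial in $\eta$ and in the momentum.

For the last claim, let $W(\eta)$ be the cubic generator of such a representation. The wedge relations say that it is covariant under $J$ and that
\[
[W(\eta),[\lambda\chi]]=[\eta\chi]\,J(\eta)\,.
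\]
Suppose it commutes with translations. Taking the normalized trace over spin components reduces to the case $S=0$, where $[W,L]=0$.

The operator $W_0=J(\eta)^2/(2[\lambda\eta])$ has the same three properties. Hence $W-W_0$ commutes with $\lambda$ and with $L$, so it equals $\sum_jF_j(\lambda,\eta)L^j$. Covariance makes each $F_j$ a function of $[\lambda\eta]$, and homogeneity makes it a constant times $[\lambda\eta]^3$. Therefore $W_0$ is polynomial in $\eta$. But at $\eta=\tau\lambda$ the vector field $J(\eta)$ equals $-\tau^2c\neq0$, so the principal symbol of $W_0$ has a pole. This is a contradiction.
\end{proof}

The deformation can thus be removed, but only by giving up translation invariance of the generators. Theorem \ref{thm:wedge} concerns one-particle states, and we claim no Ward identity for $H_\eta$. We have not compared its $S=0$ generators with those of \cite{HP}, which are defined by integrals over the Lorentzian sphere.

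\section{Minimal Coupling from the Jacobi Identity}\label{sec:conv}

We now drop the assumption of minimal coupling. Consider finitely many massive species of arbitrary masses and spins, which may turn into one another by absorbing a massless particle. Their states form undotted representations $V_\alpha$, written in the frame \eqref{eq:frame}.

For a transition $\alpha\to\beta$ put
\[
\Delta=m_\beta^2-m_\alpha^2\,,\qquad \zeta=p|\eta]=([\lambda\eta],[\mu\eta])\,,\qquad e=(0,1)\,.
\]
The on-shell condition is $[\lambda\eta]\,(1,z)=\zeta+\Delta e$. Three-point amplitudes are built from $\zeta$ and $(1,z)$, and for equal masses also from their ratio \cite{AHH}. Decomposed into irreducible representations, the general amplitude for helicity $h$ is
\begin{equation}\label{eq:gen}
A_h(\eta;p)=\sum_k[\lambda\eta]^{h-k}\,g^{(h)}_k\big(\zeta^{k+h}(\zeta+\Delta e)^{k-h}\big)\,.
\end{equation}
Here $g_k^{(h)}:\mathrm{Sym}^{2k}\mathbb C^2\to\mathrm{Hom}(V_\alpha,V_\beta)$ is a Lorentz-covariant linear map. If $\Delta\neq0$ then $k\geq|h|$. If $\Delta=0$ the argument is $\zeta^{2k}$, and every $k\geq0$ is allowed.

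We assume the equivalence principle. It sets $g_0^{(2)}=1$ and $g_1^{(2)}=0$ \cite{AHH,CHKL}, and it implies $A_{-2}\neq0$. The couplings $g_k^{(2)}$ with $k\geq2$ are arbitrary. They describe anomalous multipoles and transitions between species, and minimal coupling means that they all vanish.

We allow the general graviton OPE with massless exchange of spin at most two,
\begin{equation}
G^{\eta_1}(z_1)G^{\eta_2}(z_2)\sim\frac1{z_{21}}\sum_{h=2,0,-2}\kappa_h\,[12]^{3-h}\,X_h^{\eta_1+\eta_2}\,,\qquad X_2=G\,,\quad\kappa_2=1\,.
\end{equation}
Odd helicities are excluded by Bose symmetry. The coefficient $\kappa_0$ is a $\varphi R^2$ coupling and $\kappa_{-2}$ is the $R^3$ coupling. If there are several scalars, $X_0$ is the combination that appears in this OPE.

The residues of $\Omega_2$ are fixed by factorization, with the same Jacobians as before. In terms of $T(\eta;p)=A_2(\eta;p)/[\lambda\eta]$, the sum of the $s$, $u$ and $t$ residues is
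\begin{align}
\mathcal R={}&T(\eta_2;p+k_1)\,T(\eta_1;p)-T(\eta_1;p+k_2)\,T(\eta_2;p)\nonumber\\
&-\sum_h\kappa_h[12]^{3-h}\,\frac{A_h(\eta_1+\eta_2;p)}{[\lambda,\eta_1+\eta_2]}\,.\label{eq:R}
\end{align}
Intermediate species are summed over, each on its own mass shell. The Jacobi identity of \cite{GII} is the statement $\mathcal R=0$.

\begin{theorem}\label{thm:conv}
Under these assumptions, $\mathcal R=0$ for all external species and all kinematics if and only if
\begin{equation}
g_k^{(2)}=0\quad(k\geq2)\,,\qquad \kappa_{-2}=0\,,\qquad \kappa_0A_0=0\,.
\end{equation}
\end{theorem}

\begin{proof}
If the conditions hold, $\mathcal R=C_s-C_u-C_t=0$.

Conversely, suppose $\mathcal R=0$ and put $\eta=\eta_1+\eta_2$. By \eqref{eq:gen}, the only denominators in the first line of \eqref{eq:R} are powers of
\[
[\lambda1]\,,\quad[\lambda+\eta_1,\eta_2]\,,\quad[\lambda2]\,,\quad[\lambda+\eta_2,\eta_1]\,.
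\]
None of these vanishes at a generic point of $[\lambda\eta]=0$. The second line therefore has no pole there either. Since $[12]$ can be varied freely at fixed $\eta$ and $p$, each $\kappa_hA_h/[\lambda\eta]$ is separately free of this pole.

Fix $\alpha,\beta$ and $h$, and let $k$ be the largest index with $g_k^{(h)}\neq0$. At $[\lambda\eta]=0$ we have $\zeta=[\mu\eta]\,e$, and $[\mu\eta]$ is arbitrary because $m_\alpha\neq0$. The leading behavior is
\[
\frac{A_h}{[\lambda\eta]}\simeq\frac{[\mu\eta]^{k+h}\big([\mu\eta]+\Delta\big)^{k-h}}{[\lambda\eta]^{k+1-h}}\;g_k^{(h)}(e^{2k})\,.
\]
A nonzero covariant map out of an irreducible representation is injective, so $g_k^{(h)}(e^{2k})\neq0$. There is thus a pole whenever $k\geq h$.

For $h=2$ this forces $k\leq1$. For $h=0$ and $h=-2$ it forces $\kappa_hA_h=0$. Since $A_{-2}\neq0$, we conclude that $\kappa_{-2}=0$.
\end{proof}

The massless case is less rigid. For a graviton and one massless scalar, associativity allows a one-parameter family in which the $R^3$ coupling is proportional to the square of the $\varphi R^2$ coupling \cite{Mago,Ren}. Imposing the Jacobi identity on a single massive particle as well sets both couplings to zero.

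As $S\to\infty$, minimal coupling reproduces the multipole moments of the Kerr black hole \cite{GOV,CHKL}. Theorem \ref{thm:conv} shows that the color symmetry selects these moments.

\section{Discussion}

For a massive line in the positive-helicity sector, the $w_{1+\infty}$ color structure holds at every multiplicity. It determines the amplitude, and it characterizes minimal coupling. The mass leaves the color factors unchanged but separates the points at which they are attained, by the amount \eqref{eq:step}. This separation accounts for both the nonzero amplitude and the deformation \eqref{eq:comm}. We end with two questions that our arguments do not settle.

\subsubsection*{Future direction: Other helicity sectors}

By \eqref{eq:defect}, the Jacobi defect on a massive leg of a larger process is a second divided difference of the hard amplitude. It would be useful to know whether these defects, summed over the legs, give a recursion for amplitudes with negative-helicity gravitons or several matter lines.

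\subsubsection*{Future direction: Infinite spectra}

The proof of Theorem \ref{thm:conv} uses a finite sum over intermediate species and only massless exchange between the gravitons. An infinite tower, or massive states in the two-graviton channel, might cancel the pole at $[\lambda,\eta_1+\eta_2]=0$. The condition $\mathcal R=0$ would then become a sum rule on the spectrum.

\end{document}
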